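\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title[An elementary analysis of Wasserstein least squares]{Wasserstein Least Squares: An Elementary Proof of the Rate of Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez Le\'on and Niles-Weed showed that, under the template deformation model, the in-sample error of Wasserstein least squares is at most of order $n^{-1/2}$ plus a sampling term.
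We give a short, self-contained proof of their theorem, with absolute constants and a slightly better dependence on the parameters.
One algebraic identity separates the three sources of error.
These are then bounded by a trace computation, a two-point comparison with a Gaussian, and the classical matching bound for a single empirical measure.
Kantorovich duality, Dudley's entropy integral, and the metric entropy of convex functions are not needed.
We also give a direct proof of the same authors' lifting theorem, and we show that in their model empirical barycenters converge at the rate $d/n$ for arbitrary curvature bounds.
\end{abstract}

\maketitle

\section{Introduction}

When Gauss returned to least squares in the \emph{Theoria combinationis} of 1823, he set aside the normal law and worked with two moments of the errors.
The risk calculation that descends from this point of view is among the shortest in statistics.
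It rests on three facts:
\begin{enumerate}
\item The fitted values are an orthogonal projection of the responses;
\item A squared norm can be expanded exactly; and
\item Projecting uncorrelated noise onto a subspace leaves one unit of variance per dimension.
\end{enumerate}
The purpose of this paper is to show that nearly the same calculation works when the responses are probability distributions.

Given covariates $x_1,\dots,x_n\in\RR^p$ and responses $\nu_1,\dots,\nu_n\in\cP_2(\RR^d)$, \emph{Wasserstein least squares} is the problem
\begin{equation}\label{eq:wls}
\min_{Q\in\cP_2(\RR^{p\times d})}\ \frac1n\sum_{i=1}^n W_2^2(\nu_i,Q_{x_i})\,,
\end{equation}
where $Q_x$ is the law of $B^\top x$ for $B\sim Q$.
\citet{MLNW} study \eqref{eq:wls} when each $\nu_i$ is a random deformation of a template $Q^\star_{x_i}$ and is seen only through $m$ samples.
Their main statistical theorem bounds the mean squared in-sample error by a multiple of $n^{-1/2}+m^{-2/d}$ for $d>4$, with corresponding rates in low dimension.
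The exponent of $n$ is free of the dimension, even though the unknown $Q^\star$ is an arbitrary bounded distribution.

\subsection{Our results and approach}

\subsubsection{The rate of estimation}
Our main result, Theorem~\ref{thm:main}, implies this theorem under the same hypotheses, including its dependence on every parameter.

The original proof has five parts.
It reduces to deformations that fix the origin, by splitting \eqref{eq:wls} into a problem for the means and a problem for the centered laws.
It proves a stability inequality for the objective built from the unsampled responses.
It bounds the support of the estimator through the multimarginal formulation.
It controls the deformations by Dudley's entropy integral.
Finally, it compares the sampled and unsampled objectives uniformly over all candidates $Q$.
This last part is the deepest.
It uses estimates of \citet{Chizat}, which rest on Kantorovich duality, Bronshtein's entropy bound for convex functions, and a second entropy integral.

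We never form the unsampled objective, so no uniform comparison is needed.
Instead we pull the \emph{samples} back through the deformations and expand the square in the objective that the estimator actually minimizes.
The result is the identity \eqref{eq:identity}, which has the form
\[
\text{squared residual}=\text{Bregman divergence}-\text{centered noise}+\text{marginal terms}.
\]
The marginal terms have the same mean under every coupling, so they cancel.
The Bregman divergence is comparable to a squared distance from both sides.
We use the lower bound at the estimator and the upper bound at the truth.
Sampling then enters only through the distance between each fixed template $Q^\star_{x_i}$ and its own empirical measure.

The same identity absorbs the random translations, so there is no preliminary reduction.
The support bound follows from orthogonal projection.
The centered noise is bounded by exchanging its summands, one at a time, for Gaussian linear forms, after which the third fact above applies.
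Both auxiliary lemmas are proved in full.
From optimal transport we use only the existence of optimal couplings and the triangle inequality.

\subsubsection{The lifting theorem}
The other principal result of \citet{MLNW} identifies \eqref{eq:wls} as the convex extension of Euclidean least squares.
Our statistical argument does not use it, but we include a direct proof (Theorem~\ref{thm:lift}) based on the law of large numbers.
This proof avoids both the general lifting theorem of \citet{Lavenant} and measurable selection.

\subsubsection{Barycenters}
When all covariates coincide, the inequality at the center of our proof gives more.
Proposition~\ref{prop:bary} improves the rate $\sqrt{d/n}$ of \citet{MLNW} for empirical barycenters to $d/n$.

\subsection{Related work}
The closest work is \citet{MLNW}, which contains the only earlier proof of the estimation theorem that we know.
The regression model, which builds on \citet{BLL}, is theirs.
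We also keep two of their observations: the deformation noise is a centered process indexed by a $pd$-dimensional space, and incoherence bounds the individual fitted values.

Our tools have precedents as well.
The equivalence of Bregman and quadratic transport costs under a change of variables appears in \citet{CJ}.
Two-sided stability bounds for smooth, strongly convex potentials were used by \citet{Manole} to reduce the analysis of plug-in transport maps to one-sample Wasserstein rates, and \eqref{eq:identity} adapts that idea to regression.
In a similar spirit, \citet{KW} use one-sample rates in place of empirical process theory to estimate transport costs.

Lemma~\ref{lem:replace} is a known inequality: it follows from symmetrization and the vector contraction theorem of \citet{Maurer}.
Our proof uses the term-by-term scheme of \citet{MZ} and \citet{Maurer}, but centers each term at a maximizer instead of symmetrizing.
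Lemma~\ref{lem:match} and its proof by nested partitions are classical \citep{Dudley,BL,FG,WB}; see \citet{Fournier} for constants that stay bounded with the dimension.

The description of a transport cost as a largest convex extension is developed by \citet{SS} and \citet{Lavenant}.
Our proof of Theorem~\ref{thm:lift} is a streamlined version of the usual argument by Jensen's inequality \citep[see][for two marginals]{Peyre}, followed by the gluing argument familiar from barycenters \citep{AC}.

For empirical barycenters, \citet{ALP} obtain rates whose exponent deteriorates with $d$.
\citet{LPRS} obtain the rate $1/n$ when the curvature bounds defined below satisfy $\beta-\alpha<1$.

\section{Lifting least squares to probability measures}\label{sec:lift}

Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are Euclidean for vectors and Frobenius for matrices.
We write $u_i$ for the $i$th row of a matrix $u$, and $B_r$ for the closed ball of radius $r$ about the origin of $\RR^d$.
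The covariates are fixed and nonzero, and $X\in\RR^{n\times p}$ is the matrix with rows $x_i$.
The matrix $H=XX^+$ projects $\RR^{n\times d}$ orthogonally onto
\[
V=\{XB: B\in\RR^{p\times d}\}\,.
\]

Let $\cF$ be either the set of linear maps $\RR^p\to\RR^d$, or a nonempty convex subset of $C(\RR^p;\RR^d)$ that is compact for locally uniform convergence.
For $Q\in\cP(\cF)$, let $Q_x$ be the law of $f(x)$ when $f\sim Q$.
Put
\[
E(y_1,\dots,y_n)=\min_{f\in\cF}\frac1n\sum_{i=1}^n\|y_i-f(x_i)\|^2\,.
\]
The \emph{convex extension} $\cE$ of $E$ is the pointwise supremum of all $\Phi:\cP_2(\RR^d)^n\to\RR$ with the following properties:
\begin{enumerate}
\item[(R1)] $\Phi(\delta_{y_1},\dots,\delta_{y_n})=E(y_1,\dots,y_n)$ for all $y_1,\dots,y_n$.
\item[(R2)] $\Phi$ is convex under mixtures and lower semicontinuous under narrow convergence.
\end{enumerate}
Write $\Pi(\nu)$ for the set of couplings of $\nu=(\nu_1,\dots,\nu_n)$.

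\begin{theorem}[\citealp{MLNW}]\label{thm:lift}
For every $\nu\in\cP_2(\RR^d)^n$,
\[
\cE(\nu)=\min_{P\in\Pi(\nu)}\int E\,dP=\min_{Q\in\cP(\cF)}\frac1n\sum_{i=1}^nW_2^2(\nu_i,Q_{x_i})\,,
\]
and both minima are attained.
\end{theorem}

The proof is in Appendix~\ref{app:lift}.

\section{Estimation under template deformations}\label{sec:est}

Let $Q^\star\in\cP(\RR^{p\times d})$ be unknown, and suppose that
\[
\nu_i=(\nabla\phi_i)_\#Q^\star_{x_i}\,,\qquad i=1,\dots,n\,.
\]
Here $\phi_1,\dots,\phi_n$ are i.i.d.\ random convex $C^2$ functions on $\RR^d$ such that:
\begin{enumerate}
\item[(C1)] $\phi_i(0)=0$ and $\E\|\nabla\phi_i(0)\|^2\le d\sigma^2$.
\item[(C2)] $\E\nabla\phi_i(y)=y$ for every $y\in\RR^d$.
\item[(C3)] $\alpha I\preceq\nabla^2\phi_i\preceq\beta I$ almost surely, for constants $\alpha,\beta>0$.
\end{enumerate}
We observe the empirical measure $\widehat\nu_i$ of $m$ points which, given the deformations, are i.i.d.\ with law $\nu_i$.
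The estimator is any measurable choice of
\[
\widehat Q\in\argmin_{Q\in\cP_2(\RR^{p\times d})}\ \sum_{i=1}^nW_2^2(\widehat\nu_i,Q_{x_i})\,.
\]
The design is assumed incoherent and the templates bounded: for some $\mu,M>0$,
\begin{equation}\label{eq:assume}
H_{ii}=x_i^\top(X^\top X)^+x_i\le\frac{\mu p}{n}
\quad\text{and}\quad
Q^\star_{x_i}(B_M)=1\qquad\text{for all }i\,.
\end{equation}
Set $R=M\max(1,\beta\sqrt{\mu p})$ and\footnote{For $d=4$ it is understood that $m\ge2$, so that $r_m>0$. For $m=1$ the results hold with $r_1=1$.}
\[
r_m=\begin{cases}
m^{-1/2}&\text{if }d<4,\\
m^{-1/2}\log m&\text{if }d=4,\\
m^{-2/d}&\text{if }d>4.
\end{cases}
\]
The letter $C$ and the symbol $\lesssim$ stand for absolute constants.

\begin{theorem}\label{thm:main}
Under \textup{(C1)--(C3)} and \eqref{eq:assume},
\begin{align}
\E\left[\frac1n\sum_{i=1}^nW_2^2(\widehat Q_{x_i},Q^\star_{x_i})\right]
&\le16\,\frac{\beta^2MR}{\alpha}\sqrt{\frac{pd}{n}}+C\,\frac{\beta M^2}{\alpha}\,r_m+3\sigma^2\frac{pd}{n}\label{eq:main}\\
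&\lesssim R^2\frac\beta\alpha\sqrt{\frac{pd}{n}}+\frac{R^2}{\alpha}\,r_m+\sigma^2\frac{pd}{n}\,.\label{eq:original}
\end{align}
\end{theorem}

The bound \eqref{eq:original} is the theorem of \citet{MLNW}.
The proof is in Appendix~\ref{app:est}.

\begin{remark}
The proof shows that $R=\beta M\sqrt{\mu p}$.
Up to constants, the first two terms of \eqref{eq:main} are therefore smaller than those of \eqref{eq:original} by factors of $\sqrt{\mu p}$ and $\beta\mu p$, respectively.
We do not settle whether $n^{-1/2}$ is optimal for general designs.
\end{remark}

\subsection{Consequences for barycenters}
Take $p=1$ and $x_i=1$, and suppose that the measures $\nu_i=(\nabla\phi_i)_\#b^\star$ are observed exactly.
A solution $\widehat b$ of \eqref{eq:wls} is then an empirical barycenter.

\begin{proposition}\label{prop:bary}
If \textup{(C1)--(C3)} hold and $b^\star(B_M)=1$, then
\[
\E\,W_2^2(\widehat b,b^\star)\lesssim\left(\frac{\beta^4M^2}{\alpha^2}+\sigma^2\right)\frac dn\,.
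\]
\end{proposition}

The proof is in Appendix~\ref{app:bary}.
There is no restriction on $\beta-\alpha$.
The proposition does not subsume the result of \citet{LPRS}, which is dimension-free and needs (C2) only $b^\star$-almost everywhere.

\appendix

\section{The convex extension}\label{app:lift}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $e(f)=(f(x_1),\dots,f(x_n))$.
The set $\Gamma=e(\cF)$ is closed and convex, and $E=\frac1n\operatorname{dist}(\cdot,\Gamma)^2$.
Thus $E$ is continuous and nonnegative, with at most quadratic growth.
Put $\cT(\nu)=\inf_{P\in\Pi(\nu)}\int E\,dP$.

\emph{The first equality.}
The functional $\cT$ satisfies (R1), and it is convex because couplings can be mixed.
Suppose $\nu^k\to\nu$ narrowly, and take $P^k\in\Pi(\nu^k)$ within $1/k$ of optimal.
The marginals of the $P^k$ are tight, hence so are the $P^k$.
A subsequence realizing $\liminf_k\cT(\nu^k)$ therefore has a limit point $P\in\Pi(\nu)$, and $\int E\,dP\le\liminf_k\cT(\nu^k)$.
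This proves (R2), so $\cT\le\cE$.
Taking $\nu^k=\nu$ shows that the infimum defining $\cT(\nu)$ is attained.

Now let $\Phi$ satisfy (R1) and (R2), and let $Y^1,Y^2,\dots$ be i.i.d.\ from an optimal $P$.
Almost surely, the empirical measure of the $i$th components converges narrowly to $\nu_i$ for each $i$.
By (R2), (R1), and the law of large numbers,
\[
\Phi(\nu)\le\liminf_{N}\Phi\Big(\frac1N\sum_{k=1}^N(\delta_{Y^k_1},\dots,\delta_{Y^k_n})\Big)
\le\lim_N\frac1N\sum_{k=1}^NE(Y^k)=\cT(\nu)\,.
\]
Hence $\cE=\cT$.

\emph{The second equality.}
Let $Q$ have finite objective.
Draw $f\sim Q$ and then, given $f$, draw each $Y_i$ so that $(Y_i,f(x_i))$ is an optimal coupling of $\nu_i$ and $Q_{x_i}$.
The objective equals $\frac1n\E\|Y-e(f)\|^2\ge\E E(Y)\ge\cT(\nu)$.

Conversely, let $Y$ have an optimal law $P$, and let $Y'$ be its projection onto $\Gamma$.
If $e_\#Q$ is the law of $Y'$, then the objective at $Q$ is at most $\frac1n\E\|Y-Y'\|^2=\cT(\nu)$.
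Such a $Q$ exists because $e_\#:\cP(\cF)\to\cP(\Gamma)$ is onto.
Indeed, in the linear case $e$ has a linear right inverse.
In the compact case the range of $e_\#$ is compact and contains the finitely supported measures, which are dense.
\end{proof}

\section{The estimation bound}\label{app:est}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (C3), $\nabla\phi_i$ is a $\beta$-Lipschitz homeomorphism of $\RR^d$.
Write $\rho_i=Q^\star_{x_i}$ and $\widehat\rho_i=(\nabla\phi_i)^{-1}_\#\widehat\nu_i$.
Then $\widehat\rho_i$ is the empirical measure of $m$ i.i.d.\ points from $\rho_i$, and in particular it is supported in $B_M$.
For $z\in\RR^{n\times d}$, let $T(z)$ be the matrix with rows $\nabla\phi_i(z_i)$.
Define
\begin{gather*}
v=T(0)\,,\qquad S=\sum_{i=1}^nW_2^2(\widehat\rho_i,\rho_i)\,,\\
\psi_i(y)=2\phi_i(y)-2\langle v_i,y\rangle-\|y\|^2\,,\qquad\Psi(u)=\sum_{i=1}^n\psi_i(u_i)\,.
\end{gather*}
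The quantities $v$, $S$, and $\Psi$ are the three sources of error.

Condition (C2) gives $\E v_i=0$ and, after integration along a segment, $\E\phi_i(y)=\|y\|^2/2$.
Hence $\E\psi_i(y)=0$.
Since $(\alpha-1)\|y\|^2\le\psi_i(y)\le(\beta-1)\|y\|^2$, this forces $\alpha\le1\le\beta$.
Consequently
\begin{equation}\label{eq:psi}
\|\nabla^2\psi_i\|_{\mathrm{op}}\le2\beta\,,\qquad\|\nabla\psi_i(y)\|\le2\beta\|y\|\,.
\end{equation}
Also $\mu p\ge\operatorname{tr}H\ge1$, so $M\le\beta M\le\beta M\sqrt{\mu p}=R$.
Thus \eqref{eq:main} implies \eqref{eq:original}.

In the next two steps the deformations and the samples are held fixed, and $\sE$ denotes expectation over auxiliary random variables only.

\medskip
\emph{The fit is a projection.}
Call a pair $(U,Z)$ of square-integrable random $n\times d$ matrices \emph{admissible} if $U\in V$ and $Z_i\sim\widehat\rho_i$ for each $i$.
Its \emph{cost} is
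\[
\sE\|T(Z)-Hv-U\|^2\,.
\]
If $Q$ is the law of $X^+(Hv+U)$, then the $i$th rows of $T(Z)$ and $Hv+U$ have laws $\widehat\nu_i$ and $Q_{x_i}$.
By the definition of $\widehat Q$, the cost is therefore at least $\sum_iW_2^2(\widehat\nu_i,\widehat Q_{x_i})$.

This value is attained.
Draw $B\sim\widehat Q$ and then, given $B$, draw each $Y_i$ so that $(Y_i,B^\top x_i)$ is an optimal coupling of $\widehat\nu_i$ and $\widehat Q_{x_i}$.
The pair
\[
\widehat U=XB-Hv\,,\qquad\widehat Z=T^{-1}(Y)
\]
is admissible and has minimal cost.
In particular, $\widehat U$ is almost surely the point of $V$ nearest to $T(\widehat Z)-Hv$, since otherwise replacing it by that point would lower the cost.
That is, $\widehat U=H(T(\widehat Z)-v)$.
Each row of $T(\widehat Z)-v$ has norm at most $\beta M$, so
\begin{equation}\label{eq:K}
\widehat U\in K:=\{u\in V:\|u\|\le\beta M\sqrt n\}\,.
\end{equation}

\medskip
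\emph{Expanding the square.}
Let
\[
D(u,z)=2\sum_{i=1}^n\big(\phi_i(u_i)-\phi_i(z_i)-\langle\nabla\phi_i(z_i),u_i-z_i\rangle\big)\,.
\]
By (C3), $\alpha\|u-z\|^2\le D(u,z)\le\beta\|u-z\|^2$.
For $u\in V$ we have $\langle Hv,u\rangle=\langle v,u\rangle$, and therefore
\begin{equation}\label{eq:identity}
\|T(z)-Hv-u\|^2=D(u,z)-\Psi(u)+\sum_{i=1}^nc_i(z_i)\,,
\end{equation}
where $c_i(y)=\|\nabla\phi_i(y)-(Hv)_i\|^2+2\phi_i(y)-2\langle\nabla\phi_i(y),y\rangle$.
Indeed, the two sides agree at $u=0$, and on each side the terms involving $u$ add up to $\|u\|^2-2\langle T(z)-v,u\rangle$.

Construct a second admissible pair by taking $U^\star=XB^\star$ with $B^\star\sim Q^\star$, and coupling each $Z^\star_i\sim\widehat\rho_i$ optimally with $U^\star_i\sim\rho_i$.
Then $\sE\|U^\star-Z^\star\|^2=S$.
The cost of $(\widehat U,\widehat Z)$ is at most that of $(U^\star,Z^\star)$.
Apply \eqref{eq:identity} to both costs.
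The terms $c_i$ cancel because $\widehat Z_i$ and $Z_i^\star$ have the same law, and we obtain
\begin{equation}\label{eq:basic}
\alpha\,\sE\|\widehat U-\widehat Z\|^2\le\beta S+\sE\Psi(\widehat U)-\sum_{i=1}^n\int\psi_i\,d\rho_i\,.
\end{equation}
Since $(Hv)_i+\widehat U_i\sim\widehat Q_{x_i}$ and $\widehat Z_i\sim\widehat\rho_i$, the triangle inequality gives
\[
\sum_{i=1}^nW_2^2(\widehat Q_{x_i},\rho_i)\le3\|Hv\|^2+3\,\sE\|\widehat U-\widehat Z\|^2+3S\,.
\]
Insert \eqref{eq:basic}, use \eqref{eq:K}, and average over the data.
Each $\rho_i$ is deterministic, so $\E\int\psi_i\,d\rho_i=0$, and
\begin{equation}\label{eq:three}
\E\sum_{i=1}^nW_2^2(\widehat Q_{x_i},\rho_i)\le\frac3\alpha\,\E\max_{u\in K}\Psi(u)+\frac{6\beta}{\alpha}\,\E S+3\,\E\|Hv\|^2\,.
\end{equation}

\medskip
\emph{Bounding the three terms.}
The rows of $v$ are independent and centered, so
\[
\E\|Hv\|^2=\sum_{i=1}^nH_{ii}\,\E\|v_i\|^2\le\sigma^2pd\,.
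\]
In the same way, $\E\|HG\|^2\le pd$ for a standard Gaussian $n\times d$ matrix $G$.
Lemma~\ref{lem:match} gives $\E S\lesssim nM^2r_m$.

Finally, let $u\in K$.
Since $u=Hu$ and $\sum_jH_{ij}^2=H_{ii}$, we have $\|u_i\|\le\sqrt{H_{ii}}\,\|u\|\le R$.
By \eqref{eq:psi}, $\psi_i$ is $2\beta R$-Lipschitz on $B_R$.
Moreover $\max_{u\in K}\langle G,u\rangle=\beta M\sqrt n\,\|HG\|$.
Lemma~\ref{lem:replace} therefore yields
\[
\E\max_{u\in K}\Psi(u)\le\sqrt{2\pi}\cdot2\beta R\cdot\beta M\sqrt{npd}\,.
\]
Substitute the three bounds in \eqref{eq:three} and divide by $n$.
As $6\sqrt{2\pi}<16$, this proves \eqref{eq:main}.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $K\subset\RR^{n\times k}$ be nonempty and compact, and let $f_1,\dots,f_n$ be independent random continuous functions on $\RR^k$.
Suppose that $\E f_i(u_i)=0$ and $|f_i(u_i)-f_i(u_i')|\le L\|u_i-u_i'\|$ for all $u,u'\in K$ and all $i$.
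If $G$ is a standard Gaussian $n\times k$ matrix, then
\[
\E\max_{u\in K}\sum_{i=1}^nf_i(u_i)\le\sqrt{2\pi}\,L\;\E\max_{u\in K}\langle G,u\rangle\,.
\]
\end{lemma}

\begin{proof}
Take $G$ independent of the $f_i$, and put $g_i(y)=\sqrt{2\pi}\,L\langle G_i,y\rangle$.
Then $g_i$ is centered and $\E\max\{0,g_i(y)\}=L\|y\|$.
Fix $i$ and a deterministic continuous function $A$ on $K$.
Let $a\in K$ maximize $A(u)$, and let $b\in K$ maximize $A(u)+L\|u_i-a_i\|$.
Since $A(a)\ge A(b)$,
\begin{align*}
\E\max_{u\in K}\{A(u)+f_i(u_i)\}
&=\E\max_{u\in K}\{A(u)+f_i(u_i)-f_i(a_i)\}\\
&\le A(b)+L\|b_i-a_i\|\\
&\le\E\max_{u\in\{a,b\}}\{A(u)+g_i(u_i-a_i)\}\\
&\le\E\max_{u\in K}\{A(u)+g_i(u_i)\}\,.
\end{align*}
Use this to replace $f_i$ by $g_i$ for $i=1,\dots,n$ in turn, each time conditioning on the other summands and taking $A(u)=\sum_{j<i}g_j(u_j)+\sum_{j>i}f_j(u_j)$.
\end{proof}

The remaining lemma is the standard one-sample rate.
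We include the proof to confirm that the constant does not depend on $d$.

\begin{lemma}\label{lem:match}
If $\widehat\rho$ is the empirical measure of $m$ i.i.d.\ points from $\rho\in\cP(B_M)$, then $\E W_2^2(\widehat\rho,\rho)\lesssim M^2r_m$.
\end{lemma}

\begin{proof}
By scaling, take $M=1$.
For $0\le k\le3$, let $\cA_k=\{B_1\}$.
For $k\ge4$, let $\cA_k$ be the partition of $B_1$ by the half-open cubes of the grid $2^{4-k}d^{-1/2}\mathbb Z^d$.
The cubes that meet $B_1$ lie in $B_2$, whose volume is at most $(8\pi e/d)^{d/2}\le(16/\sqrt d)^d$.
So the partitions are nested, and $\cA_k$ has at most $2^{kd}$ cells, each of diameter at most $2^{4-k}$.

For $k=J,J-1,\dots,0$, couple within each cell of $\cA_k$ as much as possible of the mass of $\widehat\rho$ and $\rho$ that is still uncoupled.
Since the partitions are nested, the mass of each measure left after stage $k$ is $t_k=\frac12\sum_{A\in\cA_k}|\widehat\rho(A)-\rho(A)|$.
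We have $t_0=0$ and
\[
\E t_k\le\sum_{A\in\cA_k}\sqrt{\rho(A)/m}\le\sqrt{2^{kd}/m}\,.
\]
Stage $J$ moves mass at most $1$, and stage $k-1$ moves mass at most $t_k$.
Hence
\[
\E W_2^2(\widehat\rho,\rho)\lesssim4^{-J}+m^{-1/2}\sum_{k=1}^J2^{k(d/2-2)}\,.
\]
Take $J=\lfloor d^{-1}\log_2m\rfloor$, so that $4^{-J}\le4m^{-2/d}\lesssim r_m$.
The sum is at most $3$ if $d<4$, equals $J$ if $d=4$, and is at most $4m^{1/2-2/d}$ if $d>4$.
\end{proof}

\section{The barycenter bound}\label{app:bary}

\begin{proof}[Proof of Proposition~\ref{prop:bary}]
The derivation of \eqref{eq:K} and \eqref{eq:basic} used only that each $\widehat\rho_i$ is supported in $B_M$.
It therefore applies with $\widehat\rho_i=\rho_i=b^\star$, $S=0$, and $R=\beta M$.
Let $\bar v=\frac1n\sum_iv_i$.
All rows of $\widehat U$ are equal.
Their law $\widetilde b$ is the translate of $\widehat b$ by $-\bar v$, and by \eqref{eq:K} it is supported in $B_R$.
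With $\Lambda=\max_{y\in B_R}\|\sum_i\nabla\psi_i(y)\|$, inequality \eqref{eq:basic} gives
\[
\alpha n\,W_2^2(\widetilde b,b^\star)\le\int\sum_{i=1}^n\psi_i\,d(\widetilde b-b^\star)\le\Lambda\,W_2(\widetilde b,b^\star)\,.
\]
Thus $W_2(\widehat b,b^\star)\le\Lambda/(\alpha n)+\|\bar v\|$.
As $\E\|\bar v\|^2\le\sigma^2d/n$, it suffices to show that $\E\Lambda^2\lesssim\beta^2R^2nd$.

Write $\Lambda=\max_{y,w\in B_R}\sum_if_i(y,w)$, where $f_i(y,w)=\langle\nabla\psi_i(y),w\rangle/R$.
By (C2) and \eqref{eq:psi}, these functions are centered and $4\beta$-Lipschitz on $B_R\times B_R$.
Apply Lemma~\ref{lem:replace} to the set of $n\times2d$ matrices whose rows all equal one point of $B_R\times B_R$.
It gives
\[
\E\Lambda\lesssim\beta R\;\E\Big\|\sum_{i=1}^nG_i\Big\|\le\beta R\sqrt{2nd}\,.
\]
The Efron--Stein inequality \citep[Theorem~3.1]{BLM} states that $\operatorname{Var}\Lambda\le\frac12\sum_i\E(\Lambda-\Lambda^{(i)})^2$, where $\Lambda^{(i)}$ is computed with an independent copy of $\phi_i$ in place of $\phi_i$.
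By \eqref{eq:psi}, $|\Lambda-\Lambda^{(i)}|\le4\beta R$.
So $\operatorname{Var}\Lambda\le8\beta^2R^2n$, and the bound on $\E\Lambda^2$ follows.
\end{proof}

\end{document}
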